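# A short proof of the Begazo–Saldanha stability theorems for the Heisenberg group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Begazo and Saldanha gave sufficient conditions for the stability and instability of compact codimension-one actions of the Heisenberg group. Their proof uses unique ergodicity of nilflows and a classification of nilpotent pseudogroups. We give a proof using only the relations among three return maps, the mean value theorem and a maximum argument. It yields necessary and sufficient conditions for both of their notions of stability. It also shows that one of their instability assertions needs an extra hypothesis, which we determine.

## 1. Results

### Setting

Let $G$ be $\mathbb R^3$ with the product
$$xy=(x_1+y_1,\ x_2+y_2,\ x_3+y_3+x_2y_1),$$
and let $H$ be the subgroup of integer points. Put $N=G/H$, $M=N\times(-\epsilon,\epsilon)$ and $N_0=N\times\{0\}$. Write $z$ for the last coordinate of $M$, and $Z=\partial/\partial z$. Left translations on $G$ and on $N$ are generated by $Y_1=\partial_1$, $Y_2=\partial_2+y_1\partial_3$ and $Y_3=\partial_3$, which satisfy
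$$[Y_1,Y_2]=Y_3,\qquad [Y_1,Y_3]=[Y_2,Y_3]=0.\tag{1}$$

A *homogeneous horizontal action* has the form $g\cdot(x,z)=(\phi_z(g)x,z)$, where $\phi_z$ is a smooth family of automorphisms of $G$ with $\phi_0=\mathrm{id}$. Its generators are
$$X_j=a_{1j}(z)Y_1+a_{2j}(z)Y_2+a_{3j}(z)Y_3\quad(j=1,2),\qquad X_3=\det A(z)\,Y_3,$$
where $A=(a_{ij})_{i,j\le2}$ is an invertible $2\times2$ matrix and $A(0)=I$. Put $S=A'(0)$. This is the matrix $A^\sharp(0)$ of [1].

A *$\delta$-perturbation* on an open set $U\subset M$ is a triple of smooth vector fields $\tilde X_j$ on $U$ that satisfy the relations (1) and $d_{C^1}(X_j,\tilde X_j)<\delta$. The following definitions are those of [1].

- $N_0$ is *T-stable* if for every neighbourhood $U$ of $N_0$ there is $\delta>0$ such that, for every $\delta$-perturbation on $U$, the orbits meeting $N_0$ are compact. Otherwise it is *T-unstable*.
- $N_0$ is *L-unstable* if for every $\delta>0$ there is a $\delta$-perturbation on $M$, equal to $(X_j)$ for $|z|\ge\delta$, whose orbits meeting $N_0$ are noncompact. Otherwise it is *L-stable*.

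Clearly L-instability implies T-instability.

### Previous results

The corresponding problem for $\mathbb R^n$ was solved by Saldanha [4] in the $C^1$ topology and by Moreira and Saldanha [3] in the $C^k$ topology. For the Heisenberg group, the best results I know are the four main theorems stated by Begazo and Saldanha [1].

- **BS1.** If $S$ is nilpotent, then $N_0$ is L-unstable.
- **BS2.** If $S=\operatorname{diag}(-\lambda,2\lambda)$ with $\lambda\ne0$, and $a_{31}'(0)=a_{32}'(0)=0$, then $N_0$ is L-stable and T-unstable.
- **BS3.** If $S$ is invertible, then $N_0$ is L-stable.
- **BS4.** If $S$ has no real eigenvalue, then $N_0$ is T-stable.

### The theorem

Put $P=(\det A)A$. Then $P(0)=I$ and
$$P'(0)=S+(\operatorname{tr}S)I,\qquad \det P'(0)=\det S+2(\operatorname{tr}S)^2.\tag{2}$$
Call the action *resonant* if there is a vector $\xi\ne0$ with $P(z)\xi=\xi$ for all $z$ near $0$.

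**Theorem.** *For every homogeneous horizontal action:*

*(a) $N_0$ is L-unstable if and only if $S$ is nilpotent.*

*(b) $N_0$ is T-unstable if and only if $S$ is nilpotent or the action is resonant.*

*(c) If $P'(0)$ is singular, the action is a $C^1$ limit of resonant actions that have the same derivatives $a_{ij}'(0)$ and agree with it outside arbitrarily small neighbourhoods of $N_0$.*

Part (a) contains BS1, BS3 and the L-stability in BS2. Part (b) contains BS4, because a nilpotent matrix has the eigenvalue $0$ and resonance implies $S\xi=-(\operatorname{tr}S)\xi$.

The T-instability in BS2 needs a correction. When $S=\operatorname{diag}(-\lambda,2\lambda)$ with $\lambda\neq0$, part (b) says that $N_0$ is T-unstable exactly when
$$a_{21}=0\quad\text{and}\quad a_{11}^2a_{22}=1\quad\text{near }z=0.$$
This holds for $A=\operatorname{diag}(e^{-\lambda z},e^{2\lambda z})$, the action treated in [1, §3.2], so the two notions of stability do differ. It fails for $A=\operatorname{diag}(1-\lambda z,1+2\lambda z)$, $a_{31}=a_{32}=0$, which is therefore a counterexample to BS2 as literally stated.

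For a general action as in BS2, the argument in [1] gives a $\delta$-perturbation without compact orbits on a neighbourhood that shrinks with $\delta$, whereas the definition fixes $U$ first. We recover that statement too, from (c) and the construction in §5.

### What is new, and what is borrowed

The main novelty is the proof of stability. The proof in [1] classifies the perturbed foliations using [2], which rests on Denjoy's theorem and Kopell's lemma. It then proves unique ergodicity of nilflows and builds an averaged invariant, treating rational and irrational translation numbers separately. None of this is needed here. Beyond calculus, we use only that vector fields satisfying (1) generate a local action, and that $C^1$-close vector fields have $C^1$-close flows on compact sets. The exact criteria (a) and (b) also appear to be new.

The first-order expansion of near-identity maps in §3 is the device behind Thurston's stability theorem [5]. The idea of playing an orbit invariant against the derivative of $A$ comes from [4] and [1]. Our vector $u_3$, and its constancy along orbits with trivial central holonomy, appear in [1, Lemma 6.2]. The maximum argument in §4 replaces [2, Lemma 2.2]. The perturbations in §5 unify those of [1, §3].

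## 2. Return maps

Fix an open neighbourhood $U$ of $N_0$ and an interval $J=[-r,r]$ with $N\times J\subset U$. The number $r>0$ will be small, depending only on the action and on $U$. Consider a $\delta$-perturbation on $U$. In §§2–4, $\delta$ is sufficiently small, and $O(\cdot)$ and $o(\cdot)$ refer to $\delta\to0$, uniformly in the perturbation and in $z\in J$.

On a fixed neighbourhood of $N\times J$ there are unique functions $p_i$ and $b_{ji}$ such that
$$Y_i+p_iZ=\sum_j b_{ji}\tilde X_j .$$
As $\delta\to0$ they converge in $C^1$ to their unperturbed values. In particular $p_i\to0$.

To record the group element needed to travel along an orbit, we add a factor $G$. Let $\bar Y_j$ denote $Y_j$ on this new factor, and put
$$W_i=\sum_j b_{ji}(\tilde X_j+\bar Y_j).$$
The fields $\tilde X_j+\bar Y_j$ satisfy (1), so they span an involutive distribution. The field $W_i$ is the unique lift of $Y_i$ from $N$ to this distribution, so the $W_i$ also satisfy (1). They generate a local left action $*$ of $G$ that covers the action on $N$ and commutes with right translations of the new factor.

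For the unperturbed fields this action is
$$g*(x,z,g')=(gx,\ z,\ \phi_z^{-1}(g)g').$$
For the perturbed fields, $z$ moves with speed $o(1)$. Hence, on any prescribed bounded subset of $G$, the action is defined for $z$ near $J$ and obeys the group law once $\delta$ is small.

Let $\gamma_1,\gamma_2,\gamma_3\in H$ be the standard basis vectors. They fix the base point $H\in N$, so
$$\gamma_i*(H,z,g)=(H,\ f_i(z),\ g_i(z)g)$$
for smooth maps $f_i$ and $g_i$ defined on a fixed neighbourhood of $J$. Write $g_i=(u_i,w_i)\in\mathbb R^2\times\mathbb R$, and put $B=A^{-1}$. By $C^1$ dependence of flows, $f_i\to\mathrm{id}$ and $g_i(z)\to\phi_z^{-1}(\gamma_i)$ in $C^1$. Thus the $f_i$ are increasing, and
$$u_1\to Be_1,\qquad u_2\to Be_2,\qquad u_3\to0,\qquad w_3\to\det B\qquad\text{in }C^1.\tag{3}$$
The relations $\gamma_2\gamma_1=\gamma_1\gamma_2\gamma_3$ and $\gamma_3\gamma_i=\gamma_i\gamma_3$ become
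$$f_2f_1=f_1f_2f_3,\qquad g_2(f_1z)\,g_1(z)=g_1(f_2f_3z)\,g_2(f_3z)\,g_3(z),\tag{4}$$
$$f_3f_i=f_if_3,\qquad g_3(f_iz)\,g_i(z)=g_i(f_3z)\,g_3(z).\tag{5}$$

Call $z$ *stationary* if $f_1z=f_2z=z$.

**Lemma 1.** *If every point of $[-r/2,r/2]$ is stationary, then all perturbed orbits meeting $N_0$ are compact.*

*Proof.* Forgetting the factor $G$ gives a local action generated by the fields $Y_i+p_iZ$, which span the same distribution as the $\tilde X_j$. The cube $Q=(-1,1)^3$ projects onto $N$, so an orbit meeting $N_0$ contains a point $(H,z)$ with $z=o(1)$. This point is fixed by $\gamma_1$ and $\gamma_2$, which generate $H$. It is therefore fixed by each of the finitely many elements of $H\cap Q^{-1}Q$.

It follows that $gH\mapsto g*(H,z)$, for $g\in Q$, is a well-defined smooth section $N\to U$. Its image is a closed connected integral 3-manifold, hence the whole orbit. ∎

## 3. Two formulas for $u_3$

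Put
$$d_i(z)=f_i(z)-z,\qquad v=(-d_2,d_1),\qquad \tau=(\det B)'/\det B.$$
Thus $z$ is stationary exactly when $v(z)=0$. Each of the relations (4) and (5) determines $u_3$ to first order.

**Lemma 2.** *On $J$,*
$$u_3=B'v+o(|v|)\qquad\text{and}\qquad u_3=-\tau Bv+o(|v|).$$

*Proof.* Functions written without an argument are evaluated at $z$. Let $D=|d_1|+|d_2|+|d_3|$, so $D=o(1)$. If $F$ is one of the functions $d_i,u_i,w_i$ and $F_0$ is its $C^1$ limit, the mean value theorem, applied to each coordinate, gives
$$F(z')-F(z'')=F_0'(z)(z'-z'')+o(D)\qquad\text{for }z',z''=z+O(D).\tag{6}$$
For $F=d_i$ we have $F_0=0$, so displacements add under composition up to $o(D)$. The first relation in (4) then reads $d_1+d_2=d_1+d_2+d_3+o(D)$. Hence $d_3=o(D)$ and $D=O(|v|)$.

The $\mathbb R^2$-component of the second relation in (4), together with (3) and (6), gives
$$\begin{aligned}u_3&=[u_2(f_1z)-u_2(f_3z)]-[u_1(f_2f_3z)-u_1(z)]\\&=d_1B'e_2-d_2B'e_1+o(D)=B'v+o(D).\end{aligned}$$
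This is the first formula. In particular $u_3=O(D)$.

Now let $i=1,2$. Since $d_3=o(D)$, we have $g_i(f_3z)=g_i+o(D)$, and (5) gives
$$g_3(f_iz)=g_i\,g_3\,g_i^{-1}+o(D)=\bigl(u_3,\ w_3+\det(u_3,u_i)\bigr)+o(D).$$
By (3) and (6), the last coordinate of this equation says
$$(\det B)'\,d_i=\det(u_3,Be_i)+o(D).$$
Since $d_i=-\det(v,e_i)$, the left side equals $\det(-\tau Bv,Be_i)$. The vectors $Be_1,Be_2$ form a basis at every point of the compact interval $J$, so $u_3=-\tau Bv+o(D)$. ∎

**Corollary 3.** *Suppose $S$ is not nilpotent and $r$ is small. Then $z\in J$ is stationary if and only if $u_3(z)=0$, and*
$$P'u_3=o(|u_3|)\quad\text{on }J.\tag{7}$$

*Proof.* Either $B'(0)=-S$ is invertible or $\tau(0)=-\operatorname{tr}S$ is nonzero. So one of the two formulas shows that $|u_3|$ and $|v|$ are bounded by constant multiples of each other on $J$. Also $P'=(\det A)(A'-\tau A)$, and using each formula once gives
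$$A'u_3-\tau Au_3=-\tau(A'B+AB')v+o(|v|)=o(|v|),$$
because $AB=I$. ∎

If $P'(0)$ is invertible, then $S$ is not nilpotent by (2), and for small $r$ the estimate (7) forces $u_3=0$ on $J$. By Corollary 3 and Lemma 1,
$$\det P'(0)\ne0\ \Longrightarrow\ N_0\text{ is T-stable}.\tag{8}$$
This already proves BS4.

## 4. A maximum argument

**Lemma 4.** *Suppose $S$ is invertible, $r$ is small, and some $z_0\in[-r/2,r/2]$ is not stationary. Then no point of $J$ is stationary. Moreover, there is a vector $c\neq0$ such that every point of $J$ is within $o(1)$ of the set $\{z\in J:u_3(z)=c\}$.*

*Proof.* Throughout, $i\in\{1,2\}$. The $\mathbb R^2$-component of (5) is
$$u_3(f_iz)-u_3(z)=u_i(f_3z)-u_i(z).\tag{9}$$
Let $K\subset J$ be the smallest closed interval containing the four points $f_i^{\pm1}z_0$.

*Step 1: $f_3$ has a fixed point in $K$.* Suppose instead that $d_3$ has a constant sign $\sigma=\pm1$ on $K$. For each of the four choices of signs $s_1,s_2=\pm1$, there is a linear form $\ell$ with $\ell(B'(0)e_i)=s_i$. By (3), the functions $s_i\,\ell\circ u_i$ are strictly increasing near $J$ when $r$ and $\delta$ are small. So (9) gives
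$$\sigma s_i\,[\ell u_3(f_iz)-\ell u_3(z)]>0\qquad(z\in K).\tag{10}$$

In particular, $f_1$ and $f_2$ have no fixed point in $K$. Choose $n_i=\pm1$ so that $h_1=f_1^{n_1}$ moves every point of $K$ up and $h_2=f_2^{n_2}$ moves every point of $K$ down. Take $s_i=\sigma n_i$. Then (10), applied at $z$ or at $f_i^{-1}z$, shows that
$$\ell u_3(h_iz)>\ell u_3(z)\qquad\text{whenever }z,\ h_iz\in K.$$
But every $z\in K$ has such an image in $K$: if $z\le z_0$ then $z<h_1z\le h_1z_0$, and if $z\ge z_0$ then $h_2z_0\le h_2z<z$. Thus the continuous function $\ell u_3$ has no maximum on $K$, a contradiction.

*Step 2: propagation.* Let $z_1\in K$ be fixed by $f_3$. Since the maps $f_i^{\pm1}$ are increasing, a stationary point above $z_0$ lies strictly above $K$, and one below $z_0$ lies strictly below $K$. So $z_1$ is not stationary, and $c=u_3(z_1)$ is nonzero by Corollary 3. The compact set
$$E=\{z\in J:\ f_3z=z,\ u_3(z)=c\}$$
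contains $z_1$ and no stationary point. By (5) and (9), if $z\in E$ and $f_i^{\pm1}z\in J$, then $f_i^{\pm1}z\in E$.

Let $\zeta\in J$, say $\zeta\ge z_1$; the other case is symmetric. Put $z=\max(E\cap[z_1,\zeta])$. One of the maps $h=f_i^{\pm1}$ moves $z$ up, and the maximality of $z$ forces
$$z\le\zeta<hz\le h\zeta.$$
Hence $\zeta$ is not stationary, and $0\le\zeta-z<hz-z=o(1)$. ∎

### Proof of "only if" in (a) and (b)

Suppose that $S$ is not nilpotent and that $N_0$ is unstable in either sense. Then $N_0$ is T-unstable, so $\det S+2(\operatorname{tr}S)^2=0$ by (2) and (8). Since $\det S$ and $\operatorname{tr}S$ do not both vanish, $S$ is invertible, and Lemma 4 applies.

(a) If a perturbation equals $(X_j)$ for $|z|\ge\delta$ and $\delta<r$, then $r$ is stationary. By Lemmas 4 and 1, for small $\delta$ all its orbits meeting $N_0$ are compact. So $N_0$ is not L-unstable.

(b) By T-instability there are a fixed $U$ and $\delta_n$-perturbations on $U$, with $\delta_n\to0$, each having a noncompact orbit that meets $N_0$. Lemmas 1 and 4 give vectors $c_n\ne0$. After passing to a subsequence, $c_n/|c_n|$ tends to a unit vector $\xi$.

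Each $z\in J$ is a limit of points $z_n\in J$ at which the $n$th perturbation has $u_3(z_n)=c_n$. By (7), $P'(z_n)c_n/|c_n|\to0$, so $P'(z)\xi=0$. Since $P(0)=I$, we get $P(z)\xi=\xi$ on $J$. The action is resonant. ∎

## 5. The perturbations

### Proof of (c)

Let $\chi$ be a smooth function equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. Keep $a_{31}$ and $a_{32}$, and replace $A$ by
$$A_\rho(z)=A(z)+\chi(z/\rho)\bigl(e^{zS}-A(z)\bigr).$$
The function $e^{zS}-A(z)$ and its derivative vanish at $0$, so $A_\rho'(0)=S$ and $\|A_\rho-A\|_{C^1}=O(\rho)$ as $\rho\to0$. For $|z|\le\rho$ we have $(\det A_\rho)A_\rho=e^{zP'(0)}$, which fixes every vector in $\ker P'(0)$. ∎

### Proof of "if" in (a) and (b)

Consider first any resonant action. Applying the same rotation to the pairs $(X_1,X_2)$ and $(Y_1,Y_2)$ preserves (1) and conjugates $A$. The lattice plays no role in what follows, so we may assume $\xi=e_1$. On some interval $|z|\le\rho$ we then have
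$$X_1=\alpha Y_1+\beta Y_3,\qquad X_2=a_{12}Y_1+\alpha^{-2}Y_2+a_{32}Y_3,\qquad X_3=\alpha^{-1}Y_3,$$
where $\alpha=a_{11}$ and $\beta=a_{31}$. For smooth functions $\psi(z)$, $\kappa(z)$ and a small $t\neq0$, put
$$\tilde X_1=X_1,\qquad \tilde X_2=X_2+t(\kappa Y_2+\psi Z),\qquad \tilde X_3=X_3-t\psi\alpha'Y_1+t(\alpha\kappa-\psi\beta')Y_3 .$$
Then $[\tilde X_1,\tilde X_2]=\tilde X_3$ and $[\tilde X_1,\tilde X_3]=0$. In the remaining bracket the terms linear in $t$ cancel, leaving
$$[\tilde X_2,\tilde X_3]=t^2\psi\,\Bigl(-(\psi\alpha')'\,Y_1+\bigl(\alpha\kappa'+2\alpha'\kappa-(\psi\beta')'\bigr)Y_3\Bigr).$$
So the $\tilde X_j$ satisfy (1) provided that
$$(\psi\alpha')'=0,\qquad(\alpha^2\kappa)'=\alpha(\psi\beta')'.\tag{11}$$
No orbit contained in $\{\psi\ne0\}$ is compact, because $\tilde X_2z=t\psi$ would vanish at a maximum of $z$ on it.

*Suppose the action is resonant and $S$ is not nilpotent.* The matrix $S$ is triangular with diagonal entries $\alpha'(0)$ and $-2\alpha'(0)$, so $\alpha'(0)\ne0$. Shrink $\rho$ so that $\alpha'\ne0$ on $[-\rho,\rho]$, and solve (11) by
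$$\psi=1/\alpha',\qquad \kappa=\alpha^{-2}\int_0^z\alpha\,(\psi\beta')'.$$
As $t\to0$, we obtain arbitrarily small perturbations without compact orbits on the fixed set $U=N\times(-\rho,\rho)$. So $N_0$ is T-unstable.

*Suppose $S$ is nilpotent.* Given $\delta$, first replace $A$ by $A_\rho$, with $2\rho<\delta$ and $\rho$ so small that the generators change by less than $\delta/2$ in $C^1$. The new action is resonant with $\xi\in\ker S$. Since $e^{zS}\xi=\xi$, it has $\alpha=1$ on $[-\rho,\rho]$.

Take $\psi$ smooth, positive on $(-\rho,\rho)$ and zero elsewhere, and put $\kappa=\psi\beta'$. Then (11) holds on $[-\rho,\rho]$, and the added terms vanish for $|z|\ge\rho$. For small $t$ we obtain a $\delta$-perturbation of the original action on $M$, equal to it for $|z|\ge\delta$. The hypersurfaces $z=\pm\rho$ are still orbits, so every orbit meeting $N_0$ stays in $\{\psi\ne0\}$ and is noncompact. Thus $N_0$ is L-unstable, and hence T-unstable. ∎

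## References

[1] T. M. Begazo and N. C. Saldanha, *Stability of compact actions of the Heisenberg group*, arXiv:math/0412501 (2004).

[2] T. M. Begazo and N. C. Saldanha, *Nilpotent pseudogroups of functions on an interval*, arXiv:math/0404157 (2004).

[3] C. G. Moreira and N. C. Saldanha, *Stability of compact actions and a result on divided differences*, arXiv:2506.14446 (2025).

[4] N. C. Saldanha, *Stability of compact actions of $\mathbb R^n$ of codimension one*, Comment. Math. Helv. 69 (1994).

[5] W. P. Thurston, *A generalization of the Reeb stability theorem*, Topology 13 (1974), 347–352.
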